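\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,vmargin={3.5cm,3.5cm},hmargin={2.5cm,2.5cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem*{cited}{Theorem}

\newcommand{\ps}{\oplus}
\newcommand{\ns}{\ominus}
\newcommand{\kT}{\mathcal{T}}
\newcommand{\kR}{\mathcal{R}}
\newcommand{\kZ}{\mathcal{Z}}
\newcommand{\pn}{\mathbb{P}_n^\nu}
\newcommand{\plim}{\mathbb{P}_\infty^\nu}
\newcommand{\Tinf}{\mathbf{T}_\infty}
\newcommand{\inn}{\operatorname{in}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{\bf A short proof of the local convergence of\\ Ising-weighted random triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

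\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Albenque, M\'enard and Schaeffer that random triangulations coupled with an Ising model converge locally, at every temperature, to a one-ended infinite triangulation. The model is never solved, and no computer algebra is used. We show that the partition functions are algebraic by applying the root edge deletion on both sides of a boundary vertex. A maximum principle then gives their asymptotic behaviour, and a peeling exploration gives the limit. As a byproduct, the limit is recurrent at every temperature, as conjectured by the same authors.
\end{abstract}

\section{Introduction}

Angel and Schramm~\cite{AS} showed in 2003 that large uniform triangulations of the sphere have a local limit in the sense of Benjamini and Schramm~\cite{BS}. Their proof starts from exact formulas for the number of triangulations of a polygon. When the triangulation carries an Ising model, the enumeration, which goes back to Boulatov and Kazakov~\cite{BK}, is much harder. The existence of the local limit was established in 2018 by Albenque, M\'enard and Schaeffer~\cite{AMS}, and its spin clusters have since been studied in~\cite{AM}.

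The proof in~\cite{AMS} also rests on an exact solution. It takes a rational parametrization found by Bernardi and Bousquet-M\'elou~\cite{BBM}, locates and classifies its singularities at every temperature with computer algebra, and reaches arbitrary perimeters through Tutte's method of invariants. Tightness, one-endedness and uniqueness of the limit are then proved in turn. Our purpose is to show that the exact solution can be dispensed with.

\subsubsection*{Main results}

Fix $\nu>0$. Our maps are planar and rooted at an oriented edge, whose origin is the root vertex. They may have loops and multiple edges, and each of their vertices carries a spin $\ps$ or $\ns$. We write $m(T)$ for the number of edges of $T$ whose two ends have the same spin. On triangulations of the sphere with $3n$ edges, or equivalently with $n+2$ vertices, consider the probability measure
\[
\pn(\{T\})\propto \nu^{m(T)}.
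\]
The ball $B_R(T)$ is the rooted map, with its spins, formed by the faces that have a vertex at distance less than $R$ from the root vertex. The local topology is given by the distance $(1+\sup\{R: B_R(T)=B_R(T')\})^{-1}$, and infinite triangulations are the points added by completion. An infinite triangulation is one-ended if the complement of each ball has exactly one infinite component.

\begin{theo}[{\cite[Theorem 1]{AMS}}]\label{th:main}
Let $\nu>0$. As $n\to\infty$, the measures $\pn$ have a weak limit $\plim$ for the local topology. Under $\plim$, the triangulation is almost surely infinite and one-ended.
\end{theo}

The limit is called the Infinite Ising Planar Triangulation, or $\nu$-IIPT. The only combinatorial input of our proof is the decomposition of a triangulation at its root edge. We quote two general results, neither of which concerns the Ising model: the theorem of Bousquet-M\'elou and Jehanne on equations with one catalytic variable~\cite{BMJ}, and the singularity analysis of algebraic functions~\cite{FS}. We never compute the radius of convergence or the critical exponent, so the critical temperature needs no separate treatment. For the same reason we do not recover the description of the phase transition given in~\cite[Theorem 6]{AMS}.

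Our estimates also give the following result, which was proved in~\cite[Theorem 2]{AMS} at the critical value of $\nu$ and conjectured there in general.

\begin{theo}\label{th:rec}
For all $\nu>0$, the $\nu$-IIPT is almost surely a recurrent graph.
\end{theo}

\subsubsection*{Connection with other works}

Staudacher~\cite{St} showed that, for the two-matrix model, a few well-chosen root deletion equations form a closed system. Carroll, Ortiz and Taylor~\cite[Section 4]{COT} did the same for spins on the vertices. Our Lemma~\ref{lem:system} is a version of this idea for simple boundaries. Chen and Turunen~\cite{CT} also eliminate a catalytic variable without invariants, for spins on the faces, and then solve their model explicitly. The use of~\cite{BMJ} to obtain algebraicity for coloured maps goes back to~\cite{BBM}.

From~\cite{AMS} we borrow the reduction of arbitrary boundary conditions to positive ones, and the idea of comparing partition functions to see that they share their exponent. The bound on the root degree in Section~\ref{sec:rec} extends their first moment argument to all moments.

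The peeling exploration of triangulations is due to Angel~\cite{An}. Building an infinite triangulation from a positive solution of the peeling equations, as we do in Section~\ref{sec:cv}, is the method of Curien~\cite{Cu}. Peeling is used in~\cite{CT,Tu} to construct limits of Ising triangulations whose perimeter tends to infinity. Finally, Budzinski~\cite{Bu} gave a different approach to local convergence that avoids asymptotic enumeration. It covers Ising models whose inverse temperature tends to $0$ with the size.

\section{Enumerative estimates}

\subsection{Generating series and root edge deletion}

A \emph{triangulation of the $p$-gon}, for $p\geq1$, is a map in which the face to the right of the root edge has degree $p$ and is incident to $p$ distinct vertices, all other faces being triangles. For $p=2$ this includes the \emph{trivial} triangulation, made of a single edge. We list the boundary vertices in cyclic order as $x_1,\dots,x_p$, with the root edge going from $x_p$ to $x_1$. Their spins form the boundary word $\omega=\omega_1\cdots\omega_p$. Let $\kT^\omega$ be the set of triangulations with boundary word $\omega$, and let $\inn(D)$ be the number of inner vertices of $D\in\kT^\omega$. By Euler's formula, $D$ has $2\inn(D)+p-2$ triangles. We set
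\[
Z_\omega(t)=\sum_{D\in\kT^\omega}\nu^{m(D)}t^{\inn(D)},
\qquad
\kZ(t)=\sum_{T}\nu^{m(T)}t^{|V(T)|},
\]
where $T$ runs over the finite triangulations of the sphere. The series $Z_\omega$ is unchanged if $\omega$ is rotated or if all its spins are flipped.

Throughout, words are nonempty, the letters $a,b,c$ denote spins, and
\[
\nu_{ab}=\nu^{\mathbf 1_{a=b}},\qquad \lambda=\min(1,\nu),\qquad
\omega_{\leq i}=\omega_1\cdots\omega_i,\qquad \omega_{\geq i}=\omega_i\cdots\omega_p .
\]
A star stands for a sum over one spin, so that $Z_{\omega*}=Z_{\omega\ps}+Z_{\omega\ns}$.

Delete the root edge of a nontrivial $D\in\kT^\omega$. If the apex of the triangle on its left is an inner vertex with spin $c$, what remains is an element of $\kT^{\omega c}$. If the apex is $x_i$, what remains is an element of $\kT^{\omega_{\leq i}}$ and an element of $\kT^{\omega_{\geq i}}$, joined at $x_i$. This classical decomposition is bijective and gives Tutte's equation
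\begin{equation}\label{eq:tutte}
\frac{Z_\omega}{\nu_{\omega_p\omega_1}}=\mathbf 1_{p=2}+tZ_{\omega*}+\sum_{i=1}^p Z_{\omega_{\leq i}}Z_{\omega_{\geq i}}.
\end{equation}
Cutting a triangulation of the sphere along its root edge gives two triangulations of the $1$-gon if this edge is a loop, and a nontrivial triangulation of the $2$-gon if it is not. Hence
\begin{equation}\label{eq:sphere}
\kZ=t^2\sum_{a,b}\Big(\frac{Z_{ab}}{\nu_{ab}}-1\Big)+\frac t\nu\sum_a Z_a^2 .
\end{equation}

The goal of this section is the following statement.

\begin{theo}\label{th:asymp}
There are positive real numbers $\rho$, $\beta$, $\kappa$ and $(\kappa_\omega)$, depending on $\nu$, such that for every word $\omega$ we have $Z_\omega(\rho)<\infty$ and, as $n\to\infty$,
\begin{equation}\label{eq:asymp}
[t^n]Z_\omega\sim\kappa_\omega\,\rho^{-n}n^{-1-\beta},\qquad [t^n]\kZ\sim\kappa\,\rho^{-n}n^{-1-\beta}.
\end{equation}
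These constants satisfy
\begin{gather}
\frac{\kappa_\omega}{\nu_{\omega_p\omega_1}}=\rho\,\kappa_{\omega*}+\sum_{i=1}^p\Big(Z_{\omega_{\leq i}}(\rho)\,\kappa_{\omega_{\geq i}}+Z_{\omega_{\geq i}}(\rho)\,\kappa_{\omega_{\leq i}}\Big),\label{eq:lin}\\
\kappa=\rho^2\sum_{a,b}\frac{\kappa_{ab}}{\nu_{ab}}+\frac{2\rho}{\nu}\sum_a Z_a(\rho)\,\kappa_a,\label{eq:lin0}\\
\lambda^2\kappa_\omega\leq\kappa_{\omega c}\leq(\lambda\rho)^{-1}\kappa_\omega.\label{eq:ratio}
\end{gather}
\end{theo}

\noindent{\bf Plan of the proof.}
We show in Sections~\ref{sub:system} and~\ref{sub:alg} that the series $Z_\omega$ are algebraic. In Section~\ref{sub:sing} we deduce from the positivity of~\eqref{eq:tutte} that they have the same singular exponent, and that only the positive singularity contributes at first order.

\subsection{A closed system for positive boundary conditions}\label{sub:system}

Here it is convenient to count triangles, so we put $z_\omega(s)=s^{p-2}Z_\omega(s^2)\in\mathbb R[[s]]$. Equation~\eqref{eq:tutte} becomes
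\begin{equation}\label{eq:tuttez}
\frac{z_\omega}{\nu_{\omega_p\omega_1}}=\mathbf 1_{p=2}+s\Big(z_{\omega*}+\sum_{i=1}^p z_{\omega_{\leq i}}z_{\omega_{\geq i}}\Big).
\end{equation}
Consider the following four elements of $\mathbb R[y][[s]]$:
\[
F=\sum_{q\geq1}z_{\ps^q}\,y^{q-1},\quad
F_*=\sum_{q\geq1}z_{\ps^q*}\,y^{q-1},\quad
G=\sum_{q\geq1}z_{\ps^q\ns}\,y^{q-1},\quad
G_*=\sum_{q\geq1}z_{\ps^q\ns*}\,y^{q-1}.
\]
For such a series $H$, write $H(0)$ for its value at $y=0$, and $\Delta H=(H-H(0))/y$. Note that $F_*=\Delta F+G$.

\begin{lemm}\label{lem:system}
We have
\begin{align}
F&=\nu y+\nu s\,(F_*+F^2),\label{eq:a}\\
G&=1+sG_*+s\,(F+F(0))\,G,\label{eq:b}\\
(\nu^{-1}-1)(2\Delta G-G_*)&=sy\,(G_*\,\Delta F-G\,\Delta F_*).\label{eq:c}
\end{align}
\end{lemm}

\begin{proof}
By flipping all spins, $z_\ns=F(0)$ and $z_{\ns*}=F_*(0)$. Equations~\eqref{eq:a} and~\eqref{eq:b} are then~\eqref{eq:tuttez} for the words $\ps^q$ and $\ps^q\ns$, multiplied by $y^{q-1}$ and summed over $q$.

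For the third equation, we delete in turn each of the two boundary edges at a vertex. Let $\omega$ have length $p\geq2$, and write~\eqref{eq:tuttez} for the words $\omega c$ and $c\omega$. After rotating the words in the second equation, we get
\begin{align*}
\frac{z_{\omega c}}{\nu_{c\omega_1}}&=s\Big(z_{\omega c*}+z_cz_{\omega c}+\sum_{i=1}^p z_{\omega_{\leq i}}\,z_{\omega_{\geq i}c}\Big),\\
\frac{z_{\omega c}}{\nu_{\omega_pc}}&=s\Big(z_{\omega*c}+z_cz_{\omega c}+\sum_{i=1}^p z_{\omega_{\leq i}c}\,z_{\omega_{\geq i}}\Big).
\end{align*}
Subtract and sum over $c$. The words of length $p+2$ cancel, which leaves
\begin{equation}\label{eq:exchange}
\sum_c\Big(\frac1{\nu_{c\omega_1}}-\frac1{\nu_{\omega_pc}}\Big)z_{\omega c}
=s\sum_{i=1}^p\Big(z_{\omega_{\leq i}}\,z_{\omega_{\geq i}*}-z_{\omega_{\leq i}*}\,z_{\omega_{\geq i}}\Big).
\end{equation}
Take $\omega=\ps^q\ns$. The left-hand side is
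\[
(\nu^{-1}-1)(z_{\omega\ps}-z_{\omega\ns})=(\nu^{-1}-1)(2z_{\ps^{q+1}\ns}-z_{\ps^q\ns*}).
\]
Multiplying by $y^{q-1}$ and summing over $q\geq1$ turns it into the left-hand side of~\eqref{eq:c}. In the sum on the right of~\eqref{eq:exchange}, the terms $i\leq q$ contribute $FG_*-F_*G$, and the term $i=q+1$ contributes $GF_*(0)-G_*F(0)$. These add up to $y(G_*\Delta F-G\Delta F_*)$.
\end{proof}

\subsection{Algebraicity for every boundary condition}\label{sub:alg}

We use the following general theorem.

\begin{cited}[{\cite[Theorem 3]{BMJ}}]
Let $H\in\mathbb R[y][[s]]$ satisfy
\[
H=H_0(y)+s\,Q(H,\Delta H,\dots,\Delta^kH,s,y)
\]
for some $k$ and some real polynomials $H_0$ and $Q$. Then $H$ is algebraic over $\mathbb R(s,y)$.
\end{cited}

\begin{prop}\label{prop:alg}
Every series $Z_\omega$ is algebraic over $\mathbb R(t)$.
\end{prop}

\begin{proof}
Let $\kR$ be the $\mathbb R$-algebra generated by $s,y,F,\Delta F,\Delta^2F,\dots$ It contains $F(0)=F-y\Delta F$. It is stable under $\Delta$, because $\Delta(HH')=H\Delta H'+H'\Delta H-y\,\Delta H\,\Delta H'$ for any two series $H$ and $H'$.

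We claim that $G\in\kR$. If $\nu=1$, the boundary spins play no role and $G=\Delta F$. If $\nu\neq1$, we argue as follows.
\begin{itemize}
\item By~\eqref{eq:a}, $sF_*\in\kR$, and so $sG=sF_*-s\Delta F\in\kR$.
\item Multiplying~\eqref{eq:b} by $s$ then shows that $s^2G_*\in\kR$.
\item Multiplying~\eqref{eq:c} by $s$ gives
\[
(\nu^{-1}-1)\big(2\Delta(sG)-sG_*\big)=y\big(s^2G_*\,\Delta F-sG\,\Delta(sF_*)\big),
\]
so that $sG_*\in\kR$.
\item The right-hand side of~\eqref{eq:b} is now known to lie in $\kR$, which proves the claim.
\end{itemize}
It follows that $F_*\in\kR$. Equation~\eqref{eq:a} therefore has the form required by the theorem above, and $F$ is algebraic.

Setting $y=0$ in a polynomial equation for $F$ that is not divisible by $y$ shows that $F(0)$ is algebraic over $\mathbb R(s)$. Then $\Delta F$ is algebraic, and by iteration so is every coefficient $z_{\ps^q}$. Thus every $Z_{\ps^q}$ is algebraic over $\mathbb R(t)$.

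We finish by induction on the length, as in~\cite{AMS}, starting from $Z_\ns=Z_\ps$. If the result holds up to length $p$, then~\eqref{eq:tutte} shows that $Z_{\omega\ps}+Z_{\omega\ns}$ is algebraic for every $\omega$ of length $p$. By rotation invariance, changing any one letter in a word of length $p+1$ preserves algebraicity. Every such word is reached from $\ps^{p+1}$ in this way.
\end{proof}

\subsection{Proof of Theorem~\ref{th:asymp}}\label{sub:sing}

\noindent{\bf 1. The radius of convergence.}
Let $\rho$ be the radius of convergence of $Z_\ps$. It is positive, since $Z_\ps$ is algebraic. Write $\preceq$ for coefficientwise inequality. By~\eqref{eq:tutte}, we have $[t]Z_\ps=\nu(\nu+1)>0$ and $\nu Z_\ps^2\preceq Z_\ps$. Hence $[t^2]Z_\ps>0$, and $Z_\ps(t)\leq1/\nu$ for $0<t<\rho$. In particular $\rho$ and $Z_\ps(\rho)$ are finite. Equation~\eqref{eq:tutte} also gives $\lambda tZ_{\omega c}\preceq Z_\omega$, and by iteration
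\begin{equation}\label{eq:dom}
(\lambda t)^{p-1}Z_\omega\preceq Z_\ps .
\end{equation}
So every $Z_\omega$ converges absolutely on the closed disc $|t|\leq\rho$.

\medskip
\noindent{\bf 2. Singular coefficients.}
Let $S$ be an algebraic series that converges absolutely on this disc, and let $|\zeta|=\rho$. By the Newton--Puiseux theorem~\cite[Theorem VII.7]{FS}, for $r<1$ close to $1$ there is a convergent expansion
\[
S(r\zeta)=\sum_{\gamma}c_\gamma(S,\zeta)\,(1-r)^\gamma,\qquad c_0(S,\zeta)=S(\zeta),
\]
whose exponents $\gamma$ are nonnegative rationals with a common denominator. By Pringsheim's theorem, $Z_\ps$ is singular at $\rho$. We may therefore define $\beta>0$ as the smallest non-integer $\gamma$ with $c_\gamma(Z_\ps,\rho)\neq0$.

Call $S$ \emph{admissible} if $c_\gamma(S,\zeta)=0$ for all non-integer $\gamma<\beta$ and all $|\zeta|=\rho$. In that case put $\partial_\zeta S=c_\beta(S,\zeta)/\Gamma(-\beta)$. We need three properties.
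\begin{enumerate}
\item[(i)] Admissible series form an algebra. The map $\partial_\zeta$ is linear, vanishes on polynomials, and satisfies $\partial_\zeta(S_1S_2)=S_1(\zeta)\,\partial_\zeta S_2+S_2(\zeta)\,\partial_\zeta S_1$.
\item[(ii)] Fix an integer $k>\beta$. Then $S$ is admissible if and only if, for each $|\zeta|=\rho$, the quantity
\[
(1-r)^{k-\beta}\,\frac{d^k}{dr^k}S(r\zeta)
\]
stays bounded as $r\uparrow1$. It then tends to $\Gamma(k-\beta)\,\partial_\zeta S$.
\item[(iii)] If $S$ is admissible, then $\partial_\zeta S=0$ for all but finitely many $\zeta$, and
\[
[t^n]S=n^{-1-\beta}\Big(\sum_{|\zeta|=\rho}\zeta^{-n}\,\partial_\zeta S+o(\rho^{-n})\Big).
\]
\end{enumerate}
Property (i) follows by multiplying expansions. Property (ii) follows by differentiating them term by term, which kills the integer powers below $k$ and no other power. Property (iii) is the transfer theorem for algebraic functions~\cite[Theorems VI.5 and VII.8]{FS}.

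\medskip
\noindent{\bf 3. The linearized equation.}
For $S=(\lambda t)^{p-1}Z_\omega$, inequality~\eqref{eq:dom} and the definition of $\beta$ give
\[
\Big|\frac{d^k}{dr^k}S(r\zeta)\Big|\leq\frac{d^k}{dr^k}Z_\ps(r\rho)=O\big((1-r)^{\beta-k}\big).
\]
So $S$ is admissible by (ii). The same holds for $Z_\omega$, because $r^{1-p}$ is a power series in $1-r$. Set $\kappa_\omega=\partial_\rho Z_\omega$. Since $Z_\omega$ has nonnegative coefficients and $\Gamma(k-\beta)>0$, property (ii) shows that
\begin{equation}\label{eq:apriori}
|\partial_\zeta Z_\omega|\leq\kappa_\omega\qquad\text{for all }|\zeta|=\rho .
\end{equation}
Applying $\partial_\zeta$ to~\eqref{eq:tutte}, we obtain
\begin{equation}\label{eq:linzeta}
\frac{\partial_\zeta Z_\omega}{\nu_{\omega_p\omega_1}}=\zeta\sum_c\partial_\zeta Z_{\omega c}+\sum_{i=1}^p\Big(Z_{\omega_{\leq i}}(\zeta)\,\partial_\zeta Z_{\omega_{\geq i}}+Z_{\omega_{\geq i}}(\zeta)\,\partial_\zeta Z_{\omega_{\leq i}}\Big).
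\end{equation}
For $\zeta=\rho$ this is~\eqref{eq:lin}, in which every term is nonnegative. Keeping only the term $\rho\kappa_{\omega c}$ gives the upper bound in~\eqref{eq:ratio}. For the lower bound, write~\eqref{eq:lin} for the word $\omega c$ and keep only the term $Z_{\omega_pc}(\rho)\kappa_\omega$, which is at least $\lambda\kappa_\omega$. As $\kappa_\ps=\kappa_\ns$ is nonzero by the choice of $\beta$, this lower bound shows that every $\kappa_\omega$ is positive.

\medskip
\noindent{\bf 4. A maximum principle.}
Let $|\zeta|=\rho$ with $\zeta\neq\rho$. The coefficients of $t$ and $t^2$ in $Z_\ps$ are positive, so the triangle inequality is strict and
\[
\delta:=Z_\ps(\rho)-|Z_\ps(\zeta)|>0 .
\]
Let $M=\sup_\omega|\partial_\zeta Z_\omega|/\kappa_\omega$, which is at most $1$ by~\eqref{eq:apriori}. Each term on the right of~\eqref{eq:linzeta} has modulus at most $M$ times the corresponding term of~\eqref{eq:lin}. For the term $Z_{\omega_1}(\zeta)\,\partial_\zeta Z_\omega$, which occurs at $i=1$, this bound can be lowered by $\delta M\kappa_\omega$. Therefore
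\[
|\partial_\zeta Z_\omega|\leq(1-\nu_{\omega_p\omega_1}\delta)\,M\kappa_\omega\leq(1-\lambda\delta)\,M\kappa_\omega\qquad\text{for every }\omega .
\]
Thus $M\leq(1-\lambda\delta)M$, and $M=0$.

Only $\zeta=\rho$ is left in (iii), which gives~\eqref{eq:asymp} for $Z_\omega$. By~\eqref{eq:sphere} and (i), the series $\kZ$ is admissible, $\partial_\zeta\kZ=0$ for $\zeta\neq\rho$, and $\kappa:=\partial_\rho\kZ$ is given by~\eqref{eq:lin0}. So $\kappa>0$, and (iii) gives~\eqref{eq:asymp} for $\kZ$. \qed

\section{Local convergence}\label{sec:cv}

\subsection{Construction of the limit by peeling}

A \emph{patch} is a finite map with a distinguished face, the \emph{hole}, whose corners belong to distinct vertices, and in which all other faces are triangles. The vertices of the hole are the \emph{boundary vertices}. We build patches $K_0\subset K_1\subset\cdots$ by a sequence of \emph{moves}. To each move we attach a triple $(w,v,\omega')$, where $w$ is a weight, $v$ is the number of vertices created, and $\omega'$ is the boundary word of the new hole, up to rotation.

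The initial move creates $K_0$ in one of two ways.
\begin{itemize}
\item Draw a root edge between two distinct vertices with spins $a$ and $b$. Its only face is the hole. The triple is $(1/\nu_{ab},\,2,\,ab)$.
\item Draw a root loop at a vertex with spin $a$, choose one of its two sides and fill it with some $D\in\kT^a$. The other side is the hole. The triple is $(\nu^{m(D)-1},\,1+\inn(D),\,a)$.
\end{itemize}
Given $K_j$, list its boundary vertices as $x_1,\dots,x_p$, keeping the hole on the left and starting from the \emph{oldest} one. Here the root vertex counts as the oldest vertex of all, and there are no ties because each later move creates at most one boundary vertex. Let $\omega$ be the word formed by their spins. The next move glues a triangle inside the hole, along the boundary edge from $x_p$ to $x_1$, in one of three ways.
\begin{itemize}
\item The apex is a new vertex with spin $c$. The triple is $(\nu_{\omega_p\omega_1},\,1,\,\omega c)$.
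\item The apex is $x_i$, which splits the hole in two, and the region with vertices $x_1,\dots,x_i$ is filled with some $D\in\kT^{\omega_{\leq i}}$. The triple is $(\nu_{\omega_p\omega_1}\nu^{m(D)},\,\inn(D),\,\omega_{\geq i})$.
\item The apex is $x_i$, and the region with vertices $x_i,\dots,x_p$ is filled with some $D\in\kT^{\omega_{\geq i}}$. The triple is $(\nu_{\omega_p\omega_1}\nu^{m(D)},\,\inn(D),\,\omega_{\leq i})$.
\end{itemize}
Filling a region with the trivial triangulation means gluing its two sides together.

Now choose the moves at random. A move with triple $(w,v,\omega')$ is given probability
\begin{equation}\label{eq:trans}
w\rho^v\,\frac{\kappa_{\omega'}}{\kappa}\quad\text{if it is initial},\qquad\qquad
w\rho^v\,\frac{\kappa_{\omega'}}{\kappa_\omega}\quad\text{if the current word is }\omega .
\end{equation}
Equations~\eqref{eq:lin0} and~\eqref{eq:lin} say exactly that these numbers sum to $1$. We denote by $\mathbf P$ the law of the resulting infinite sequence of moves, and set $\Tinf=\bigcup_jK_j$.

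Say that a patch $K$ \emph{covers radius $R$} if all its boundary vertices are at distance greater than $R$ from the root vertex in $K$. A path from the root cannot leave $K$ without visiting a boundary vertex. Hence, in that case, all triangulations obtained by filling the hole of $K$ have the same ball of radius $R$. This ball lies in $K$ and contains no boundary vertex, and we denote it by $B_R(K)$.

\begin{lemm}\label{lem:exhaust}
Almost surely, for every $R$, the patch $K_j$ covers radius $R$ for all large $j$. Moreover, $\Tinf$ is almost surely a one-ended infinite triangulation.
\end{lemm}

\begin{proof}
Suppose that $p\geq2$. Consider the move with apex $x_2$ that fills the region with vertices $x_1,x_2$ with the trivial triangulation. It removes $x_1$ from the boundary. Since $\omega$ is a rotation of $\omega_{\geq2}\,\omega_1$, the upper bound in~\eqref{eq:ratio} shows that its probability is
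\[
\nu_{\omega_p\omega_1}\,\nu_{\omega_1\omega_2}\,\frac{\kappa_{\omega_{\geq2}}}{\kappa_\omega}\geq\lambda^3\rho .
\]
If $p=1$, the lower bound in~\eqref{eq:ratio} shows that the next move leads to $p=2$ with probability at least $\lambda^3\rho$. So, whatever the past, the oldest boundary vertex leaves the boundary within two moves with probability at least $(\lambda^3\rho)^2$. A vertex that has left never returns, and each vertex has finitely many older ones. Hence, almost surely, every vertex is eventually off the boundary.

On this event $\Tinf$ is infinite, because the boundary is never empty. All its degrees are finite, because a vertex off the boundary receives no new edge. The vertices within distance $R$ of the root are thus finitely many. Once they have all been created and are all off the boundary, $K_j$ covers radius $R$. In particular, filling the holes of the $K_j$ gives finite triangulations that converge locally to $\Tinf$.

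Finally, let $K_j$ cover radius $R$. From any vertex outside $K_j$, follow a path towards the root until it first meets the boundary of $K_j$. This path avoids $B_R(\Tinf)$, and so does the boundary of $K_j$, which is connected. All but finitely many vertices therefore lie in a single component of the complement of $B_R(\Tinf)$. As degrees are finite, no other component is infinite.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

Let $\plim$ be the law of $\Tinf$. In view of Lemma~\ref{lem:exhaust}, it remains to prove the convergence.

A finite triangulation $T$ of the sphere also defines a sequence of moves. Start from its root edge, and reveal at each step the triangle of $T$ along the prescribed boundary edge. Whenever there are two unexplored regions, fill in the one that has fewer inner vertices in $T$. Stop if there is a tie, or if the unexplored region is trivial.

Fix a possible sequence $h$ of $j+1$ moves, with weights $w_0,\dots,w_j$. Let $K$ be the patch it builds, $N$ the number of vertices of $K$, and $\omega$ its boundary word. Suppose that $n+2>2N$. The triangulations with $n+2$ vertices whose sequence begins with $h$ are exactly those obtained by filling the hole of $K$ with some $D\in\kT^\omega$ such that $\inn(D)=n+2-N$. Indeed, $\inn(D)>N$ ensures that at each split the region filled by $h$ is the smaller one. The decompositions behind~\eqref{eq:tutte} and~\eqref{eq:sphere} show that each such $T$ arises from a unique $D$, and that $\nu^{m(T)}=w_0\cdots w_j\,\nu^{m(D)}$. By~\eqref{eq:asymp},
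\begin{equation}\label{eq:history}
\pn(\text{the moves begin with }h)=w_0\cdots w_j\,\frac{[t^{n+2-N}]Z_\omega}{[t^{n+2}]\kZ}
\ \xrightarrow[n\to\infty]{}\ w_0\cdots w_j\,\rho^N\,\frac{\kappa_\omega}{\kappa}.
\end{equation}
The limit is the probability of the same event under $\mathbf P$, since the product of the probabilities~\eqref{eq:trans} telescopes.

Fix a radius $R$ and a possible value $\mathfrak b$ of the ball $B_R$. Sum~\eqref{eq:history} over the countably many $h$ of length $j+1$ whose patch covers radius $R$ and has ball $\mathfrak b$. Fatou's lemma gives
\[
\liminf_{n\to\infty}\pn(B_R=\mathfrak b)\geq\mathbf P\big(K_j\text{ covers radius }R\text{ and }B_R(K_j)=\mathfrak b\big).
\]
By Lemma~\ref{lem:exhaust}, the right-hand side tends to $\plim(B_R=\mathfrak b)$ as $j\to\infty$. Every open set $O$ of the local topology is a countable disjoint union of sets of the form $\{B_R=\mathfrak b\}$. A second use of Fatou's lemma gives $\liminf_n\pn(O)\geq\plim(O)$, and the portmanteau theorem concludes the proof. \qed

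\section{The IIPT is recurrent at every temperature}\label{sec:rec}

This section is not needed for Theorem~\ref{th:main}. Let $d$ be the degree of the root vertex, that is, its number of half-edges.

\begin{prop}\label{prop:tail}
For $0<\varepsilon<\lambda^3\rho$, we have $\mathbb E^\nu_\infty[(1+\varepsilon)^d]<\infty$.
\end{prop}

\begin{proof}
Let $T$ have $n+2$ vertices and root vertex $x$. Select $k\geq1$ half-edges at $x$, including the one at the origin of the root edge. There are $\binom{d-1}{k-1}$ ways to do so. In the dual map, $x$ is a face, and we have selected $k$ of its sides. Subdivide each selected side by a new vertex, so that an edge selected on both sides receives two, in an arbitrary order. Join these $k$ vertices, through the selected sides, to one more vertex $o$ placed inside the face $x$. This cuts $x$ into $k$ distinct faces, to which we give the spin of $x$.

All vertices other than $o$ have degree $3$. Taking the dual again therefore gives a triangulation $D$ of the $k$-gon, with $n+1$ inner vertices and boundary word $\ps^k$ or $\ns^k$. Root it at the boundary edge that comes from the root half-edge. We recover $T$ and the selection from $D$ by erasing $o$ and the subdivisions in the dual, so the construction is injective. It duplicates $k$ edges and adds $k$ boundary edges, so $\nu^{m(D)}\geq\lambda^{2k}\nu^{m(T)}$. Hence
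\[
\mathbb E^\nu_n\binom{d-1}{k-1}\leq2\lambda^{-2k}\,\frac{[t^{n+1}]Z_{\ps^k}}{[t^{n+2}]\kZ}.
\]
Let $n\to\infty$. By Theorem~\ref{th:main}, Fatou's lemma, \eqref{eq:asymp} and~\eqref{eq:ratio},
\[
\mathbb E^\nu_\infty\binom{d-1}{k-1}\leq2\lambda^{-2k}\rho\,\frac{\kappa_{\ps^k}}{\kappa}\leq\frac{2\rho\,\kappa_\ps}{\lambda^2\kappa}\,(\lambda^3\rho)^{-(k-1)}.
\]
It remains to multiply by $\varepsilon^{k-1}$ and sum over $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rec}]
Consider a local limit in distribution of finite planar graphs, each rooted at a vertex chosen proportionally to its degree. Gurel-Gurevich and Nachmias~\cite[Theorem 1.1]{GGN} proved that such a limit is almost surely recurrent if its root degree has an exponential tail. Loops and multiple edges are harmless, since subdividing every edge into three preserves the hypotheses and does not affect recurrence.

The weight $\nu^{m(T)}$ does not depend on the root edge, so under $\pn$ the root vertex is indeed chosen proportionally to its degree. Theorem~\ref{th:main} and Proposition~\ref{prop:tail} provide the other two hypotheses.
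\end{proof}

\end{document}
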